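\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title[Concentration for fractional Schr\"odinger equations]{A short proof of concentration for nonlinear fractional Schr\"odinger equations in $\R^{N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ambrosio on the equation
$$
\e^{2s}(-\Delta)^{s}u+V(x)u=f(u)\ \mbox{ in }\R^{N},
$$
with $s\in(0,1)$ and $N\geq2$: for small $\e>0$ there is a positive solution which concentrates at a local minimum of $V$ and decays polynomially. The potential may be unbounded, and $f\in C^{1}$ need only satisfy conditions of Berestycki--Lions type. We deform one path inside a ball of the Gagliardo seminorm which is too small to contain two limit profiles. No existence or compactness theory for ground states is used.
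\end{abstract}

\maketitle

\section{Introduction}

This paper is about positive solutions of
\begin{equation}\label{P}
\e^{2s}(-\Delta)^{s}u+V(x)u=f(u)\ \mbox{ in }\R^{N}
\end{equation}
for small $\e>0$. Throughout, $s\in(0,1)$, $N\geq2$, and $V$ is a locally H\"older continuous function with $V\geq V_{0}>0$ in $\R^{N}$. The standing hypotheses on $f$ are
\begin{itemize}
\item[$(f1)$] $f\in C^{1}(\R,\R)$;
\item[$(f2)$] $f(t)/t\to0$ as $t\to0$;
\item[$(f3)$] $f(t)/t^{p}\to0$ as $t\to\infty$, for some $p\in(1,\frac{N+2s}{N-2s})$.
\end{itemize}
We write $F(t)=\int_{0}^{t}f(\tau)\,d\tau$. The operator $(-\Delta)^{s}$ has Fourier symbol $|\xi|^{2s}$, and on sufficiently regular bounded functions it is given by
\begin{equation}\label{lap}
(-\Delta)^{s}u(x)=\frac{C(N,s)}{2}\int_{\R^{N}}\frac{2u(x)-u(x+y)-u(x-y)}{|y|^{N+2s}}\,dy,
\end{equation}
with $C(N,s)>0$; see \cite{DPV}. Solutions of \eqref{P} describe standing waves of Laskin's fractional Schr\"odinger equation \cite{Laskin}, and $\e\to0$ is the semiclassical limit.

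For $s=1$ the subject goes back to Floer and Weinstein \cite{FW} and Rabinowitz \cite{Rab}. Del Pino and Felmer \cite{DF} obtained concentration at a local minimum of $V$ by modifying the nonlinearity outside the potential well. They assumed that $f(t)/t$ is monotone and that
\begin{itemize}
\item[$(f4)$] $0<\mu F(t)\leq f(t)t$ for all $t>0$ and some $\mu>2$.
\end{itemize}
Jeanjean and Tanaka \cite{JT2} removed the monotonicity, and allowed $(f4)$ to be replaced by
\begin{itemize}
\item[$(f5)$] (i) $f(t)/t\to a\in(0,\infty]$ as $t\to\infty$;\\
(ii) for some $D\geq1$, the function $\hat F(t)=\frac12f(t)t-F(t)$ satisfies $\hat F(t)\leq D\hat F(\bar t)$ whenever $0\leq t\leq\bar t$.
\end{itemize}
Byeon and Jeanjean \cite{BJ} then reached the conditions of Berestycki and Lions \cite{BL}, by a deformation argument near the set of ground states of the limit equation.

For $s\in(0,1)$, D\'avila, del Pino and Wei \cite{DDPW} treated pure powers by a finite dimensional reduction, and Alves and Miyagaki \cite{AM} adapted the method of \cite{DF}. Ambrosio \cite{A} proved the fractional version of the theorem of \cite{JT2}. His proof goes through bounds for Cerami sequences, a study of the least energy levels of the limit equations, a profile decomposition and a Moser iteration. The method of \cite{BJ} was carried over to \eqref{P} by Seok \cite{Seok}, who used the $s$-harmonic extension and also obtained solutions with several peaks. Cingolani and Gallo \cite{CG} introduced a fractional center of mass and proved multiplicity, concentration and polynomial decay under conditions of Berestycki--Lions type. They take $V$ bounded, and remark that this can be dispensed with. Both \cite{Seok} and \cite{CG} work in a small neighborhood of the translates of a compact set of solutions of the limit equations.

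Our purpose is to give a simpler proof of the main theorem of \cite{A}. We prove it in the following form.

\begin{thm}\label{main}
Assume $(f1)$--$(f3)$. Let $\Lambda\subset\R^{N}$ be a bounded open set with
\begin{equation}\label{well}
m:=\inf_{\Lambda}V<\min_{\partial\Lambda}V,
\end{equation}
and suppose that
\begin{equation}\label{BL}
F(t_{*})>\frac m2\,t_{*}^{2}\quad\mbox{for some }t_{*}>0.
\end{equation}
Then there are $\e_{0},C>0$ such that \eqref{P} has a positive classical solution $u_{\e}\in H^{s}(\R^{N})$ for every $\e\in(0,\e_{0}]$. It attains its maximum, and for any choice of global maximum points $x_{\e}$:
\begin{itemize}
\item[$(1)$] $V(x_{\e})\to m$ as $\e\to0$;
\item[$(2)$] $\displaystyle u_{\e}(x)\leq\frac{C\e^{N+2s}}{\e^{N+2s}+|x-x_{\e}|^{N+2s}}$ for all $x\in\R^{N}$.
\end{itemize}
\end{thm}

Theorem 1.1 of \cite{A} is this statement with \eqref{BL} replaced by the assumption that either $(f4)$ holds, or $(f5)$ holds and $m<a$. Both cases are covered: in the first $F(t)\geq F(1)t^{\mu}$ for $t\geq1$ with $F(1)>0$, and in the second $F(t)/t^{2}\to a/2>m/2$. In view of \cite{Seok,CG}, we claim novelty for the proof and not for the passage to \eqref{BL}.

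The idea is as follows. Let $[u]=\|(-\Delta)^{s/2}u\|_{L^{2}}$ and $q=\frac{2N}{N-2s}$, and let $K$ be the best constant in
\begin{equation}\label{ineq}
\int_{\R^{N}}\Bigl(F(u)-\frac m2u^{2}\Bigr)dx\leq K[u]^{q}.
\end{equation}
The function $\lambda^{2}/2-K\lambda^{q}$ has its maximum $c$ at a point $\rho>0$. By \eqref{ineq} and the Pohozaev identity, every nontrivial solution of a limit equation has seminorm at least $\rho$. Hence a ball $\{[u]\leq\rho_{2}\}$ with $\rho<\rho_{2}<\sqrt2\,\rho$ has room for only one limit profile. Almost critical points in this ball with energy close to $c$ must then have seminorm close to $\rho$. This keeps a descending flow away from the boundary of the ball, and the flow produces a critical point.

Using this ball in place of a neighborhood of ground states is the main simplification. Inside it, bounded energy implies bounded norm, so the analysis of Cerami sequences in \cite{A} is not needed, and the profile decomposition stops at its first term. In contrast with \cite{Seok,CG}, we need neither the existence of ground states nor the compactness of the set they form, and we do not track the position of a function along the flow. Two further devices shorten the argument. We truncate $f$ at a height which is square integrable in $x$, which makes compactness for fixed $\e$ immediate. We also derive the uniform bound and the decay together from one convolution inequality.

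Several ingredients are borrowed. Confining a flow by a gradient estimate on a shell is the scheme of \cite{BJ}; see also \cite[Section 8]{CT}. The constant $K$ comes from the constrained problem of \cite{BL}, and inequalities like \eqref{ineq} are studied for $s=1$ in \cite{Med}. The dilation path is from \cite{JT1}, and the use of a smooth cut-off to obtain autonomous limit equations is from \cite{JT2}. Penalizations that decay in $x$ appear in \cite{MVS} and, for $s<1$, in \cite{APX}. Bootstrapping with the Bessel kernel follows \cite{FQT}. The only results on fractional operators that we quote are the standard facts (A)--(D) below.

Section 2 contains the decay lemma, the modified functional and its geometry. Section 3 gives the lower bound for solutions of the limit equations. In Section 4 we prove compactness and find the critical points, and in Section 5 we return to \eqref{P}.

\section{Preliminaries and variational setting}

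\subsection{Fractional Sobolev spaces and a decay lemma}
Integrals and function spaces are over $\R^{N}$ unless otherwise indicated, $\|\cdot\|_{r}$ is the $L^{r}$ norm, and $t^{+}=\max\{t,0\}$. Recall that $q=\frac{2N}{N-2s}$, so that $2<p+1<q$. For $u,v\in H^{s}$ put
$$
(u,v)_{s}=\frac{C(N,s)}{2}\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy,\qquad[u]^{2}=(u,u)_{s}.
$$
From this formula, $(u,u^{+})_{s}\geq0$ and $(u(t\,\cdot),v(t\,\cdot))_{s}=t^{2s-N}(u,v)_{s}$ for $t>0$. We shall use the following facts.

\begin{itemize}
\item[(A)] \emph{Sobolev embeddings} \cite{DPV}. One has $\|u\|_{q}\leq C[u]$ on $H^{s}$, the embedding $H^{s}\subset L^{r}_{loc}$ is compact for $1\leq r<q$, and $C_{c}^{\infty}$ is dense in $H^{s}$.

\item[(B)] \emph{Lions' lemma} \cite{FQT}. If $(w_{n})$ is bounded in $H^{s}$ and does not tend to $0$ in $L^{p+1}$, then $w_{n}(\cdot+y_{n})\rightharpoonup W\neq0$ in $H^{s}$ along a subsequence, for suitable $y_{n}\in\R^{N}$.

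\item[(C)] \emph{The Bessel kernel} \cite[Section 3]{FQT}. The inverse of $(-\Delta)^{s}+\frac{V_{0}}2$ is convolution with a function $\K$ such that $0\leq\K(x)\leq C\min\{|x|^{2s-N},|x|^{-N-2s}\}$. In particular $\K\in L^{r}$ when $0\leq1-\frac1r<\frac{2s}N$.

\item[(D)] \emph{Interior regularity} (\cite[Proposition 2.3 and Corollary 2.4]{RS1}, applied to mollifications). Let $v\in H^{s}\cap L^{\infty}$ and $(-\Delta)^{s}v=h$ in the sense of distributions. If $h\in L^{\infty}_{loc}$, then $v$ is locally H\"older continuous. If $h$ is locally H\"older continuous, then $v$ is locally of class $C^{2s+\beta}$ with $\beta>0$, and the equation holds pointwise.
\end{itemize}

The values of $f$ on $(-\infty,0)$ do not matter for Theorem \ref{main}, so we set them equal to zero; $f$ remains $C^{1}$. By $(f2)$ and $(f3)$, the function $g(x,t)=f(t)$ has the following property:
\begin{equation}\label{growth}
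\mbox{for every $\delta>0$ there is $C_{\delta}$ such that}\quad|g(x,t)|\leq\delta t^{+}+C_{\delta}(t^{+})^{p}.
\end{equation}
Consequently $|F(t)|\leq\delta t^{2}+C'_{\delta}|t|^{q}$ for every $\delta>0$.

The next lemma supplies all the uniform pointwise estimates of the paper. For an equation with a potential $V_{n}$, weak solutions and test functions are taken in $\{v\in H^{s}:\int V_{n}v^{2}<\infty\}$.

\begin{lem}\label{decay}
Let $v_{n}$ be a weak solution of $(-\Delta)^{s}v_{n}+V_{n}(x)v_{n}=g_{n}(x,v_{n})$, where $V_{n}$ and $g_{n}$ are continuous, $V_{n}\geq V_{0}$, and $g_{n}$ satisfies \eqref{growth} uniformly in $n$. If $(v_{n})$ converges in $L^{q}$, then there is $C$, independent of $n$, such that
$$
0\leq v_{n}(x)\leq C(1+|x|)^{-N-2s}\quad\mbox{a.e. in }\R^{N}.
$$
\end{lem}

\begin{proof}
Testing with $(-v_{n})^{+}$ gives $v_{n}\geq0$. By \eqref{growth} there are $C_{0},t_{0}>0$ such that
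$$
g_{n}(x,v_{n})\leq\frac{V_{0}}2v_{n}+h_{n},\qquad h_{n}:=C_{0}v_{n}^{p}\one_{\{v_{n}>t_{0}\}}\in L^{\frac{p+1}p}\subset H^{-s}.
$$
The function $w_{n}=\K*h_{n}\geq0$ lies in $H^{s}$ and solves $(-\Delta)^{s}w_{n}+\frac{V_{0}}2w_{n}=h_{n}$. We may test both equations with $\varphi=(v_{n}-w_{n})^{+}$, because $0\leq\varphi\leq v_{n}$. Subtracting, we find $(v_{n}-w_{n},\varphi)_{s}+\frac{V_{0}}2\|\varphi\|_{2}^{2}\leq0$. Thus $\varphi=0$, and
\begin{equation}\label{conv}
v_{n}\leq\K*h_{n}\leq Sv_{n},\qquad\mbox{where }Sv:=C_{0}\,\K*|v|^{p}.
\end{equation}

Since $\frac{p-1}q<\frac{q-2}q=\frac{2s}N$, we can fix $\alpha\in(\frac{p-1}q,\frac{2s}N)$. Define $q_{0}=q$ and $1/q_{j+1}=(p/q_{j}-\alpha)^{+}$. At each step $1/q_{j}$ either becomes zero or decreases by at least $\alpha-\frac{p-1}q$, so there is a first $k$ with $q_{k}=\infty$. By (C) and Young's inequality, $S:L^{q_{j}}\to L^{q_{j+1}}$ is continuous for $j<k$. In the last step we convolve functions with finite conjugate exponents, so the result lies in the space $C_{0}(\R^{N})$ of continuous functions vanishing at infinity. Hence the iterates $S^{k}v_{n}$ converge in $C_{0}(\R^{N})$ as $n\to\infty$. In particular they are uniformly bounded, and smaller than $t_{0}$ outside a fixed ball $B_{R}$.

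As $S$ preserves the order of nonnegative functions, \eqref{conv} gives $v_{n}\leq S^{k}v_{n}$. Therefore $h_{n}\leq C\one_{B_{R}}$, and by \eqref{conv} and (C) we obtain $v_{n}\leq C\,\K*\one_{B_{R}}\leq C(1+|x|)^{-N-2s}$.
\end{proof}

\subsection{The modified nonlinearity}
By \eqref{well}, the set $\M=\{x\in\Lambda:V(x)=m\}$ is nonempty and compact. After a translation, $0\in\M$. Fix $\chi\in C_{c}^{\infty}(\Lambda)$ with $0\leq\chi\leq1$ and $\chi=1$ in a neighborhood of $\M$, and let $\chi_{\e}(x)=\chi(\e x)$. Then
\begin{equation}\label{cut}
V(\e x)\geq m\chi_{\e}(x)^{2},\qquad[\chi_{\e}u]\leq[u]+C\e^{s}\|u\|_{2}.
\end{equation}
For the second inequality, write
$$
\chi_{\e}(x)u(x)-\chi_{\e}(y)u(y)=\chi_{\e}(y)(u(x)-u(y))+u(x)(\chi_{\e}(x)-\chi_{\e}(y))
$$
and use $\int\min\{1,\e^{2}|z|^{2}\}|z|^{-N-2s}\,dz=C\e^{2s}$.

Let $P(x)=(1+|x|)^{-N}$ and, with $\tau=\min\{t,P(x)\}$, define
$$
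r_{\e}(x,t)=f(\tau)-\chi_{\e}(x)f(\chi_{\e}(x)\tau),\qquad g_{\e}(x,t)=\chi_{\e}(x)f(\chi_{\e}(x)t)+r_{\e}(x,t).
$$
The function $g_{\e}$ is continuous, satisfies \eqref{growth} uniformly in $\e$, and
\begin{equation}\label{same}
g_{\e}(x,t)=f(t)\quad\mbox{if }\chi_{\e}(x)=1\mbox{ or }t\leq P(x).
\end{equation}
Since $|f(t)|\leq Ct$ on $[0,1]$, $P\in L^{2}$, and $\chi=1$ near $0$, we also have
\begin{equation}\label{small}
|r_{\e}(x,t)|\leq b_{\e}(x):=CP(x)\one_{\{\chi_{\e}\neq1\}}(x),\qquad\|b_{\e}\|_{2}\to0\ \mbox{ as }\e\to0.
\end{equation}

Let $H_{\e}$ be the Hilbert space of those $u\in H^{s}$ for which $\|u\|_{\e}^{2}=[u]^{2}+\int V(\e x)u^{2}$ is finite. With $R_{\e}(x,t)=\int_{0}^{t}r_{\e}(x,t')\,dt'$, the functional
$$
J_{\e}(u)=\frac12\|u\|_{\e}^{2}-\int F(\chi_{\e}u)-\int R_{\e}(x,u)
$$
is of class $C^{1}$ on $H_{\e}$, and its last term is at most $\|b_{\e}\|_{2}\|u\|_{2}$ in absolute value. Its critical points are the weak solutions of
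\begin{equation}\label{Pe}
(-\Delta)^{s}v+V(\e x)v=g_{\e}(x,v)\ \mbox{ in }\R^{N}.
\end{equation}
We write $\|J_{\e}'(u)\|$ for the norm in the dual space $H_{\e}^{*}$.

\begin{lem}\label{PS}
Fix $\e>0$. Every bounded sequence $(u_{n})\subset H_{\e}$ with $\|J_{\e}'(u_{n})\|\to0$ has a convergent subsequence.
\end{lem}

\begin{proof}
By (A), a subsequence converges in $L^{p+1}_{loc}$ and a.e. Then $\chi_{\e}f(\chi_{\e}u_{n})$ converges in $L^{(p+1)/p}$, because $\chi_{\e}$ has compact support, and $r_{\e}(\cdot,u_{n})$ converges in $L^{2}$, by \eqref{small} and dominated convergence. Thus $J_{\e}'(u_{n})+g_{\e}(\cdot,u_{n})$ converges in $H_{\e}^{*}$. This is the image of $u_{n}$ under the Riesz isometry.
\end{proof}

\subsection{Mountain pass geometry}
Set
$$
Q(u)=\int\Bigl(F(u)-\frac m2u^{2}\Bigr),\qquad K=\sup_{u\in H^{s}\setminus\{0\}}\frac{Q(u)}{[u]^{q}}.
$$
Since $F(t)-\frac m2t^{2}\leq C|t|^{q}$, (A) gives $K<\infty$. The functional $Q$ is continuous on $L^{2}\cap L^{p+1}$ and $Q(t_{*}\one_{B_{1}})>0$ by \eqref{BL}, so mollification gives $K>0$. On $[0,\infty)$ the function $\psi(\lambda)=\frac12\lambda^{2}-K\lambda^{q}$ has a unique maximum point $\rho$, and
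\begin{equation}\label{rho}
qK=\rho^{2-q},\qquad c:=\psi(\rho)=\frac sN\rho^{2}>0.
\end{equation}
Fix $\rho<\rho_{1}<\rho_{2}<\sqrt2\,\rho$. We shall work in the set
$$
X_{\e}=\{u\in H_{\e}:[u]\leq\rho_{2},\ J_{\e}(u)\leq c+1\}.
$$

\begin{lem}\label{geom}
\begin{itemize}
\item[(i)] There is $C$, independent of $\e$, such that $\|u\|_{\e}\leq C$ on $X_{\e}$.
\item[(ii)] Let $\eta>0$. For all small $\e$ we have $J_{\e}(u)>c-\eta$ whenever $[u]=\rho$.
\item[(iii)] Let $\eta>0$. For all small $\e$ there is $\gamma\in C([0,\rho_{1}],H_{\e})$ such that $[\gamma(\lambda)]=\lambda$ and $J_{\e}(\gamma(\lambda))\leq\psi(\lambda)+\eta$ for every $\lambda\in[0,\rho_{1}]$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $F(\chi_{\e}u)\leq\frac{V_{0}}4u^{2}+C|u|^{q}$. So for $u\in X_{\e}$, by (A) and \eqref{small},
$$
\frac12\|u\|_{\e}^{2}\leq c+1+\frac14\|u\|_{\e}^{2}+C\rho_{2}^{q}+C\|u\|_{\e}.
$$

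(ii) It suffices to consider $u\in X_{\e}$. Then (i), \eqref{cut} and \eqref{small} give
$$
J_{\e}(u)\geq\frac12\rho^{2}-Q(\chi_{\e}u)-C\|b_{\e}\|_{2}\geq\frac12\rho^{2}-K(\rho+C\e^{s})^{q}-C\|b_{\e}\|_{2},
$$
and the right-hand side tends to $c$.

(iii) Replacing $u$ by $u(\cdot/t)$ multiplies both $Q(u)$ and $[u]^{q}$ by $t^{N}$. By density and dilation we can therefore choose $w\in C_{c}^{\infty}$ with $[w]=1$ and $(K-Q(w))\rho_{1}^{q}\leq\eta/2$. Put $\gamma(0)=0$ and $\gamma(\lambda)=w(\cdot/\lambda^{q/N})$. This path is continuous in $H^{s}$, with $[\gamma(\lambda)]=\lambda$ and $Q(\gamma(\lambda))=Q(w)\lambda^{q}$. All the functions $\gamma(\lambda)$ are supported in one ball, so the path is also continuous in $H_{\e}$. On this ball $\chi_{\e}=1$ for small $\e$, and $V(\e x)\to m$ uniformly. Hence, uniformly in $\lambda\in[0,\rho_{1}]$,
\[
J_{\e}(\gamma(\lambda))\to\frac12\lambda^{2}-Q(w)\lambda^{q}\leq\psi(\lambda)+\frac\eta2.\qedhere
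\]
\end{proof}

\section{The limit equations}

When $\e x$ stays near a point $x_{0}\in\Lambda$, equation \eqref{Pe} becomes in the limit
\begin{equation}\label{lim}
(-\Delta)^{s}U+\nu U=\theta f(\theta U)\ \mbox{ in }\R^{N},
\end{equation}
with $\nu=V(x_{0})$ and $\theta=\chi(x_{0})$. The following lemma is all we need to know about these equations. It rests on the Pohozaev identity \cite{CW,BKS}, which we derive by the scaling argument of Ros-Oton and Serra \cite{RS2}.

\begin{lem}\label{profile}
Let $\nu\geq m$ and $\theta\in(0,1]$, and let $U\in H^{s}\setminus\{0\}$ be a weak solution of \eqref{lim}. Then
\begin{equation}\label{energy}
\frac12[U]^{2}+\frac\nu2\|U\|_{2}^{2}-\int F(\theta U)=\frac sN[U]^{2}\qquad\mbox{and}\qquad[\theta U]\geq\rho.
\end{equation}
If $[U]=\rho$, then $\nu=m$.
\end{lem}

\begin{proof}
Let $H(t)=F(\theta t)-\frac\nu2t^{2}$ and $h=H'$, so that $(-\Delta)^{s}U=h(U)$. Lemma \ref{decay}, applied to a constant sequence, gives $0\leq U\leq C(1+|x|)^{-N-2s}$. Since $h(0)=0$ and $h$ is Lipschitz on $[0,\|U\|_{\infty}]$, we have $(1+|x|)h(U)\in L^{2}$. For the same reason, if $U\in H^{\beta}$ with $0<\beta<1$, then $h(U)\in H^{\beta}$, and the equation gives $U\in H^{\beta+2s}$. After finitely many steps, $U\in H^{1}$.

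For $t>0$ let
$$
\phi(t)=(U,U(t\,\cdot))_{s}=\int h(U(x))\,U(tx)\,dx.
$$
Then $\phi\in C^{1}$ and $\phi'(t)=\int h(U(x))\,x\cdot(\nabla U)(tx)\,dx$. Indeed, this is clear if $U$ is replaced in the factor $U(tx)$ by a function in $C_{c}^{\infty}$, and it passes to limits in $H^{1}$ because $(1+|x|)h(U)\in L^{2}$. As $H(U)$ and $|x||\nabla(H(U))|$ are integrable,
$$
\phi'(1)=\int x\cdot\nabla(H(U))=-N\int H(U).
$$
On the other hand, scaling gives $\phi(t)=t^{2s-N}\phi(1/t)$, whence $2\phi'(1)=(2s-N)[U]^{2}$. We obtain the Pohozaev identity $[U]^{2}=q\int H(U)$, which is the equality in \eqref{energy}.

Since $\theta\leq1$, we have $\int H(U)\leq Q(\theta U)-\frac{\nu-m}2\|U\|_{2}^{2}$. By the definition of $K$ and \eqref{rho},
$$
0<[\theta U]^{2}\leq[U]^{2}\leq\rho^{2-q}[\theta U]^{q}-\frac q2(\nu-m)\|U\|_{2}^{2}.
$$
Thus $[\theta U]\geq\rho$, and the inequality is strict if $\nu>m$. This proves the remaining assertions.
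\end{proof}

\section{Compactness as \texorpdfstring{$\e\to0$}{epsilon tends to 0} and existence of critical points}

We first show that almost critical points in $X_{\e}$ at the level $c$ consist of a single profile.

\begin{lem}\label{compact}
Let $\e_{n}\to0$ and $u_{n}\in X_{\e_{n}}$, with $J_{\e_{n}}(u_{n})\to c$ and $\|J_{\e_{n}}'(u_{n})\|\to0$. Then there are $y_{n}\in\R^{N}$, $x_{0}\in\M$ and $U\in H^{s}\setminus\{0\}$ such that, along a subsequence,
$$
[u_{n}]\to\rho,\qquad\e_{n}y_{n}\to x_{0},\qquad u_{n}(\cdot+y_{n})\to U\ \mbox{ in }L^{q}.
$$
\end{lem}

\begin{proof}
We pass to subsequences without relabeling. Let $w_{n}=\chi_{\e_{n}}u_{n}$. By Lemma \ref{geom}(i) and \eqref{cut}, the norms $\|u_{n}\|_{\e_{n}}$ are bounded, $(u_{n})$ and $(w_{n})$ are bounded in $H^{s}$, and $\limsup[w_{n}]\leq\rho_{2}$. From $\langle J_{\e_{n}}'(u_{n}),u_{n}\rangle\to0$, $J_{\e_{n}}(u_{n})\to c$ and \eqref{small},
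\begin{equation}\label{two}
\|u_{n}\|_{\e_{n}}^{2}=\int f(w_{n})w_{n}+o(1),\qquad c=\frac12\|u_{n}\|_{\e_{n}}^{2}-\int F(w_{n})+o(1).
\end{equation}

\smallskip\noindent
\textbf{Step 1.} \emph{Suppose that $w_{n}(\cdot+y_{n})\rightharpoonup W\neq0$ in $H^{s}$ for some points $y_{n}$. Then, along a subsequence, $\e_{n}y_{n}\to x_{0}\in\Lambda$ and $u_{n}(\cdot+y_{n})\rightharpoonup U$, where $U$ solves \eqref{lim} with $\nu=V(x_{0})\geq m$ and $\theta=\chi(x_{0})>0$. Moreover $W=\theta U$ and $[W]\geq\rho$.}

The sequence $(\e_{n}y_{n})$ is bounded. Otherwise a subsequence of $w_{n}(\cdot+y_{n})$ would eventually vanish on each ball, and $W$ would be zero. So we may assume that $\e_{n}y_{n}\to x_{0}$ and $u_{n}(\cdot+y_{n})\rightharpoonup U$. Then $W=\chi(x_{0})U$, which forces $\chi(x_{0})>0$ and $x_{0}\in\Lambda$. For $\varphi\in C_{c}^{\infty}$ the norms $\|\varphi(\cdot-y_{n})\|_{\e_{n}}$ are bounded, so $\langle J_{\e_{n}}'(u_{n}),\varphi(\cdot-y_{n})\rangle\to0$. Passing to the limit with (A) and \eqref{small}, we see that $U$ solves \eqref{lim}. Lemma \ref{profile} gives $[W]\geq\rho$.

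\smallskip\noindent
\textbf{Step 2.} \emph{There are $y_{n}$ and $W$ as in Step 1 such that $w_{n}(\cdot+y_{n})\to W$ in $L^{p+1}$.}

If $w_{n}\to0$ in $L^{p+1}$, then \eqref{growth} and \eqref{two} give $c=0$, which is false. So (B) provides $y_{n}$ and $W$ as in Step 1. The remainder $\omega_{n}=w_{n}(\cdot+y_{n})-W$ tends weakly to $0$, and hence
\begin{equation}\label{room}
\limsup[\omega_{n}]^{2}=\limsup[w_{n}]^{2}-[W]^{2}\leq\rho_{2}^{2}-\rho^{2}<\rho^{2}.
\end{equation}
Suppose that $\omega_{n}\not\to0$ in $L^{p+1}$. By (B), $\omega_{n}(\cdot+z_{n})\rightharpoonup W'\neq0$ for some $z_{n}$, and $|z_{n}|\to\infty$ because $\omega_{n}\rightharpoonup0$. Then $W(\cdot+z_{n})\rightharpoonup0$, so $w_{n}(\cdot+y_{n}+z_{n})\rightharpoonup W'$. Step 1 gives $[W']\geq\rho$, whereas \eqref{room} and weak lower semicontinuity give $[W']<\rho$.

\smallskip\noindent
\textbf{Step 3.} \emph{Conclusion.}

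By Step 2, $\int F(w_{n})\to\int F(W)$ and $\int f(w_{n})w_{n}\to\int f(W)W$. Indeed, the integrals over $B_{R}(y_{n})$ converge for each $R$, and by \eqref{growth} the remaining parts are at most $C\delta+C_{\delta}\int_{|x|>R}|W|^{p+1}+o(1)$ in absolute value. Using \eqref{two}, and testing \eqref{lim} with $U$, we get
$$
[u_{n}]^{2}+\int V(\e_{n}x)u_{n}^{2}\to\int f(\theta U)\theta U=[U]^{2}+\nu\|U\|_{2}^{2}.
$$
We also have $\liminf[u_{n}]\geq[U]$ and, by Fatou's lemma, $\liminf\int V(\e_{n}x)u_{n}^{2}\geq\nu\|U\|_{2}^{2}$. Therefore $[u_{n}]\to[U]$. It follows that $[u_{n}(\cdot+y_{n})-U]\to0$, and (A) gives convergence in $L^{q}$. Finally, \eqref{two} and \eqref{energy} yield $c=\frac sN[U]^{2}$, that is, $[U]=\rho$. By Lemma \ref{profile}, $V(x_{0})=m$.
\end{proof}

As a consequence, there is $\sigma\in(0,1)$ such that
\begin{equation}\label{shell}
\|J_{\e}'(u)\|\geq\sigma\quad\mbox{whenever }\ \e\leq\sigma,\quad|J_{\e}(u)-c|\leq\sigma,\quad\rho_{1}\leq[u]\leq\rho_{2}.
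\end{equation}
For otherwise, taking $\sigma=1/n$, we would obtain a sequence as in Lemma \ref{compact} with $[u_{n}]\geq\rho_{1}>\rho$. We now use \eqref{shell} to deform the path of Lemma \ref{geom} without leaving $X_{\e}$.

\begin{lem}\label{exist}
For all small $\e>0$ there is a critical point $v_{\e}\in X_{\e}$ of $J_{\e}$, and these can be chosen so that $J_{\e}(v_{\e})\to c$ as $\e\to0$.
\end{lem}

\begin{proof}
Take any $\eta>0$ so small that
$$
3\eta<\sigma,\qquad4\eta<\sigma(\rho_{2}-\rho_{1}),\qquad\max\{\psi(0),\psi(\rho_{1})\}<c-2\eta,
$$
and let $\e\leq\sigma$ be so small that (ii) and (iii) of Lemma \ref{geom} hold. We claim that $J_{\e}$ has a critical point in the closed set
$$
Z=\{u\in H_{\e}:[u]\leq\rho_{2},\ |J_{\e}(u)-c|\leq3\eta\}\subset X_{\e}.
$$
The lemma follows from this claim by letting $\eta$ tend to $0$ sufficiently slowly as $\e\to0$.

Suppose that the claim fails. By Lemmas \ref{PS} and \ref{geom}(i), $\|J_{\e}'\|\geq\kappa$ on $Z$ for some $\kappa>0$, which may depend on $\e$. On the open set $\{J_{\e}'\neq0\}$ choose a locally Lipschitz vector field $Y$ with
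$$
\langle J_{\e}'(u),Y(u)\rangle\geq1,\qquad\|Y(u)\|_{\e}\leq\frac2{\|J_{\e}'(u)\|}.
$$
This is the usual pseudo-gradient construction: the constant vector $\frac32\nabla J_{\e}(u_{0})/\|J_{\e}'(u_{0})\|^{2}$ satisfies both inequalities near $u_{0}$, and such vectors are combined by a locally Lipschitz partition of unity.

Let $\gamma$ be the path of Lemma \ref{geom}(iii), and put
$$
T(\lambda)=\bigl(J_{\e}(\gamma(\lambda))-c+\eta\bigr)^{+}\in[0,2\eta].
$$
Note that $T(0)=T(\rho_{1})=0$. If $T(\lambda)>0$, then $\gamma(\lambda)\in Z$, and we solve $\dot u=-Y(u)$, $u(0)=\gamma(\lambda)$, for $0\leq t\leq T(\lambda)$. As long as the solution exists, $J_{\e}(u(t))$ decreases at a rate between $1$ and $2$, so it stays in $[c-3\eta,c+\eta]$. By \eqref{shell}, the speed is at most $2/\sigma$ while $\rho_{1}\leq[u(t)]\leq\rho_{2}$. Since $[u(0)]\leq\rho_{1}$ and $[\,\cdot\,]\leq\|\cdot\|_{\e}$, reaching $[u]=\rho_{2}$ would take a time at least $\sigma(\rho_{2}-\rho_{1})/2>2\eta$. Hence $u(t)$ remains in the closed set $Z$, where $\|Y\|_{\e}\leq2/\kappa$, and so it exists up to time $T(\lambda)$.

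Define $\tilde\gamma(\lambda)=u(T(\lambda))$ if $T(\lambda)>0$, and $\tilde\gamma(\lambda)=\gamma(\lambda)$ otherwise. This path is continuous, by continuous dependence on initial data and the bound $\|\tilde\gamma(\lambda)-\gamma(\lambda)\|_{\e}\leq2T(\lambda)/\kappa$. By construction $J_{\e}\leq c-\eta$ along $\tilde\gamma$. But $[\tilde\gamma(0)]=0$ and $[\tilde\gamma(\rho_{1})]=\rho_{1}$, so $[\tilde\gamma(\lambda)]=\rho$ for some $\lambda$. This contradicts Lemma \ref{geom}(ii).
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $v_{\e}$ be given by Lemma \ref{exist}, and set $u_{\e}(x)=v_{\e}(x/\e)$. It is enough to show that every sequence $\e_{n}\to0$ has a subsequence along which the conclusions of the theorem hold, with $C$ independent of $n$. Indeed, if no $\e_{0}$ and $C$ worked, we could choose $\e_{n}\leq1/n$ such that $u_{\e_{n}}$ is not a positive classical solution attaining its maximum, or violates $(2)$ with $C=n$. Assertion $(1)$ is likewise decided by subsequences.

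Write $v_{n}=v_{\e_{n}}$. By Lemma \ref{compact}, along a subsequence $\e_{n}y_{n}\to x_{0}\in\M$ and $v_{n}(\cdot+y_{n})\to U\neq0$ in $L^{q}$. The functions $v_{n}(\cdot+y_{n})$ solve translates of \eqref{Pe}, so Lemma \ref{decay} gives
\begin{equation}\label{final}
0\leq v_{n}(x)\leq C(1+|x-y_{n}|)^{-N-2s}.
\end{equation}

We first remove the modification. Since $\chi=1$ near $x_{0}$, there is $d>0$ such that, for large $n$, $\chi_{\e_{n}}(x)\neq1$ implies $|x-y_{n}|\geq d/\e_{n}$. As $|y_{n}|\leq C/\e_{n}$, such points also satisfy $|x|\leq C|x-y_{n}|$. At these points \eqref{final} yields
$$
v_{n}(x)\leq C\e_{n}^{2s}(1+|x|)^{-N}\leq P(x)
$$
for large $n$. By \eqref{same}, $v_{n}$ is then a weak solution of
$$
(-\Delta)^{s}v_{n}=f(v_{n})-V(\e_{n}x)v_{n}\ \mbox{ in }\R^{N}.
$$
The right-hand side is locally bounded, so $v_{n}$ is locally H\"older continuous by (D). Then so is the right-hand side, and (D) shows that $v_{n}$ is a classical solution. If $v_{n}(x)=0$ at some point, the equation gives $(-\Delta)^{s}v_{n}(x)=0$, and \eqref{lap} forces $v_{n}\equiv0$. This is impossible for large $n$, since $U\neq0$. Hence $u_{\e_{n}}$ is a positive classical solution of \eqref{P}.

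It remains to locate the maxima. By \eqref{final} and continuity, $v_{n}$ attains its maximum. Since $v_{n}(\cdot+y_{n})\to U\neq0$ in $L^{q}$, we have $\liminf\|v_{n}\|_{\infty}>0$. So \eqref{final} shows that every maximum point $z_{n}$ of $v_{n}$ satisfies $|z_{n}-y_{n}|\leq C$. The maximum points of $u_{\e_{n}}$ are the points $x_{\e_{n}}=\e_{n}z_{n}$. Thus $x_{\e_{n}}\to x_{0}$ and $V(x_{\e_{n}})\to m$, which is $(1)$. Finally, we may replace $y_{n}$ by $z_{n}$ in \eqref{final} at the cost of a larger constant, and so
$$
u_{\e_{n}}(x)\leq\frac{C}{1+|x/\e_{n}-z_{n}|^{N+2s}}=\frac{C\e_{n}^{N+2s}}{\e_{n}^{N+2s}+|x-x_{\e_{n}}|^{N+2s}}\quad\mbox{for all }x\in\R^{N}.
$$
This is $(2)$. \qed

\end{document}
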